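\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}

\title[Real representations and Whitehead doubles]{Real representations and meridional ranks of iterated Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Gao, Gu, Li, and Wang that the $N$-fold untwisted Whitehead double of a nontrivial two-bridge knot has augmentation rank, meridional rank, and bridge number $2^{N+1}$. Their doubling construction preserves a simple inequality between real peripheral eigenvalues, and every two-bridge knot satisfies this inequality near one of its dihedral representations. No character varieties, ideal points, or boundary slopes are needed. The resulting augmentations can be taken to be real.
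\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$ with group $\pi_K$, the \emph{meridional rank} $\mr(K)$ is the least size of a generating set of $\pi_K$ consisting of meridians. It never exceeds the bridge number $b(K)$, and Cappell and Shaneson asked whether the two always agree \cite[Problem 1.11]{Kirby}. The answer is yes for Montesinos links \cite{BZ}, torus links \cite{RZ}, knots with graph manifold exterior \cite{BDJW}, and several families with large Coxeter quotients \cite{BBK}.

Cornwell \cite{Cornwell} extracted a lower bound from knot contact homology. His \emph{augmentation rank} $\ar(K)$ is the largest dimension of an irreducible representation of $\pi_K$ in which a meridian acts as $\diag(\mu,1,\dots,1)$ with $\mu\ne1$. It satisfies
\begin{equation}\label{eq:chain}
 \ar(K)\le\mr(K)\le b(K).
\end{equation}
Cornwell--Hemminger \cite{CH} studied this invariant for satellites with braid patterns.

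For the untwisted Whitehead double $\Wh(K)$, Gao--Gu--Li--Wang \cite{GGLW} showed how to extend $\rho\oplus\rho^*$ from $\pi_K$ to $\pi_{\Wh(K)}$, provided that the peripheral eigenvalues of $\rho$ avoid certain curves. Most of their work goes into avoiding these curves at every stage of an iteration. They study the resulting algebraic correspondence and follow orders of vanishing along a branch at infinity. They obtain that branch from the boundary slopes of two-bridge knots \cite{HT} and Ohtsuki's description of ideal points \cite{Ohtsuki}. In this note we replace all of these steps by an inequality between two real numbers.

\subsection{Main results}

We reprove the main theorem of \cite{GGLW}, which is stated there as Theorem 1.1, over $\C$ and for a fixed sign of the clasp.

\begin{theorem}\label{thm:main}
Let $K$ be a nontrivial two-bridge knot and let $N\ge0$. Then
\[
 \ar(\Wh^N(K))=\mr(\Wh^N(K))=b(\Wh^N(K))=2^{N+1}.
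\]
Here the augmentation rank may be taken over $\C$ or over $\R$, and the sign of the clasp may be chosen freely at each doubling.
\end{theorem}

Let $\mu$ and $\lambda$ be the eigenvalues of the meridian and the longitude on the line that the meridian does not fix pointwise. We call a representation \emph{steep} if they are real and
\[
 \mu<0<\lambda,\qquad |\log\lambda|>|\log(-\mu)|>0 .
\]
The proof has two steps. First, a steep irreducible representation of $\pi_K$ yields a steep irreducible representation of $\pi_{\Wh(K)}$ of twice the dimension (Theorem~\ref{thm:doubling}). This is a calculation with $2\times2$ matrices. Second, every two-bridge knot has a steep irreducible representation of dimension two (Theorem~\ref{thm:seed}). To find it, we deform the dihedral representations, which have $(\mu,\lambda)=(-1,1)$. The slopes of $\log\lambda$ against $\log(-\mu)$ are explicit cosine sums, and an averaging argument shows that one of them has absolute value greater than $1$. A single representation of $\pi_K$ thus serves for all $N$.

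The extension of $\rho\oplus\rho^*$ is due to \cite[Section 2.3]{GGLW}, and the matrix in Lemma~\ref{lem:block} is theirs in a different normalization. We verify what we need about it directly. That paper also computes the first terms of a real orbit for the trefoil, with $\mu>1$. The reduction of the two-bridge relation to one equation goes back to Riley \cite{Riley84}. Deformations of dihedral representations were studied in $\mathrm{SU}(2)$ by Burde \cite{Burde}, who followed the longitude along them to prove Property P for two-bridge knots, and by Heusener--Klassen \cite{HK}. The slope at dihedral characters also appears in work of Yamaguchi \cite{Yamaguchi}. What we add is the steepness condition, its invariance under doubling, and the averaging argument that verifies it. The results of \cite{GGLW} on ordinary group rank and on the square knot are not treated here.

\subsection{Conventions and organization}

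The field $\Bbbk$ is $\R$ or $\C$. We write $m$ and $\ell$ for a commuting meridian and preferred longitude. Inverting either of them does not affect steepness, so their orientations may be chosen independently and at will. We put $\Wh^0(K)=K$ and $\Wh^{N+1}(K)=\Wh(\Wh^N(K))$.

Section~\ref{sec:doubling} treats the doubling step for an arbitrary companion. Section~\ref{sec:two-bridge} constructs the initial representation and proves Theorem~\ref{thm:main}. The only results quoted in the proof are Cornwell's description of augmentations and the standard presentations of two-bridge knot and link groups.

\section{Steep representations and Whitehead doubling}\label{sec:doubling}

\subsection{KCH representations and augmentation rank}

A finite-dimensional representation $\rho\colon\pi_K\to\GL(V)$ over $\Bbbk$ is a \emph{KCH representation} if $\rho(m)$ is conjugate to $\diag(\mu,1,\dots,1)$ with $\mu\ne1$. The longitude preserves the $\mu$-eigenline and acts on it by a scalar $\lambda$. The pair $(\mu,\lambda)$ is the \emph{peripheral data} of $\rho$.

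Every KCH representation induces an augmentation $\epsilon$ of the cord algebra with $\epsilon(\mu)\ne1$. Conversely, each such augmentation is induced by an irreducible KCH representation, unique up to isomorphism \cite[Theorem 1.2]{Cornwell}. The rank of $\epsilon$ is defined as the dimension of that representation \cite[Definition 1.8]{Cornwell}. Hence $\ar(K)$ is the maximal dimension of an irreducible KCH representation. The first inequality in \eqref{eq:chain} follows at once: if meridians $m_1,\dots,m_r$ generate $\pi_K$, then the $r$ lines $\operatorname{im}(\rho(m_i)-I)$ span a nonzero invariant subspace.

For real $z\ne0$, set
\[
 D(z)=z+z^{-1}-2=\frac{(z-1)^2}{z}.
\]
Then $D(z)>0$ exactly when $z>0$ and $z\ne1$. For $z>0$, the value $D(z)$ is a strictly increasing function of $|\log z|$. The condition in the introduction can therefore be stated as follows.

\begin{definition}
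A pair $(\mu,\lambda)$ of nonzero real numbers is \emph{steep} if
\[
 D(\lambda)>D(-\mu)>0.
\]
A \emph{steep representation} is a KCH representation with steep peripheral data.
\end{definition}

\subsection{The satellite group and the bridge number}

The group of the Whitehead link is
\[
 G=\langle x,y\mid yw=wy\rangle,\qquad w=xyx^{-1}y^{-1}x^{-1}yx .
\]
Here $x$ and $y$ are meridians of the two components. The corresponding preferred longitudes are $\ell_y=y^{-1}w$ and $\ell_x=x^{-1}\bar w$, where $\bar w$ is $w$ with $x$ and $y$ exchanged; see \cite[Section 3]{Tran}. Writing $x_\pm=y^{\pm1}xy^{\mp1}$, we have
\begin{equation}\label{eq:longitudes}
 \ell_y=x_-\,x^{-1}\,x_-^{-1}\,x,\qquad
 \ell_x=x^{-1}\,x_+\,x^{-1}\,x_- ,
\end{equation}
and the defining relation says that $y$ commutes with $\ell_y$. The mirror image of the link has the same description, since we disregard the orientations of peripheral curves. What follows thus applies to both clasps.

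The exterior of $\Wh(K)$ is the union of the link exterior and the exterior of $K$, glued so that
\begin{equation}\label{eq:gluing}
 \ell_y=m,\qquad y=\ell .
\end{equation}
By van Kampen's theorem, representations of $G$ and $\pi_K$ that agree on the pairs \eqref{eq:gluing} combine to a representation of $\pi_{\Wh(K)}$. The element $x$ is a meridian of $\Wh(K)$. The longitude $\ell_x$ is null-homologous in the link exterior, so it is the preferred longitude of $\Wh(K)$.

We also need the easy half of Schubert's formula for the bridge number of a double \cite{Schubert}:
\begin{equation}\label{eq:bridge}
 b(\Wh(K))\le2\,b(K).
\end{equation}
To see it, take $K$ in bridge position together with a small generic horizontal translate, and correct the framing by full twists along a monotone stretch. Then replace one pair of parallel maxima by the clasp. The clasp is a rational tangle, so it too can be drawn with two maxima.

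\subsection{The doubling step}

We first solve the relations of $G$ on a plane.

\begin{lemma}\label{lem:block}
Let $(\mu,\lambda)$ be steep, and put $M=\diag(\mu,\mu^{-1})$ and $Y=\diag(\lambda,\lambda^{-1})$. There is a real $2\times2$ matrix $X$, with nonzero off-diagonal entries and with eigenvalues $1$ and $\tilde\mu<0$, such that the matrices $X_\pm=Y^{\pm1}XY^{\mp1}$ satisfy
\begin{gather}
 X_-X^{-1}X_-^{-1}X=M,\label{eq:commutator}\\
 \tr\bigl(X^{-1}X_+X^{-1}X_-\bigr)-2>D(-\tilde\mu)>0.\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
Exchanging the basis vectors inverts both $\mu$ and $\lambda$, so we may assume $\lambda>1$. Put $t=-\mu$ and $\eta=\lambda^2$. Steepness gives $\eta>\lambda>\max(t,t^{-1})>1$. Define
\[
 s=\frac{\eta(t+1)}{t\eta^2+1},\qquad\text{so that}\qquad
 1-s=\frac{(\eta-1)(t\eta-1)}{t\eta^2+1}.
\]
Thus $0<s<1$. The matrix
\[
 Z=\begin{pmatrix}\mu&\mu s\\1&1\end{pmatrix}
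\]
has determinant $\mu(1-s)<0$, so its eigenvalues are real and of opposite signs. Let $X$ be $Z$ divided by its positive eigenvalue. Then $X$ has eigenvalues $1$ and $\tilde\mu<0$, and
\begin{equation}\label{eq:new-mu}
 D(-\tilde\mu)=-\frac{(\tr X)^2}{\det X}=-\frac{(\tr Z)^2}{\det Z}=\frac{D(t)}{1-s}>0 .
\end{equation}

The scalar relating $X$ to $Z$ cancels in the following two products:
\begin{align*}
 X^{-1}X_-&=\frac1{1-s}
 \begin{pmatrix}1-s\eta&s(\eta^{-1}-1)\\ \eta-1&1-s\eta^{-1}\end{pmatrix},\\
 X_-X^{-1}&=\frac1{1-s}
 \begin{pmatrix}1-s\eta^{-1}&\mu s(\eta^{-1}-1)\\ \mu^{-1}(\eta-1)&1-s\eta\end{pmatrix}.
\end{align*}
Our choice of $s$ gives $1-s\eta^{-1}=\mu(1-s\eta)$. Hence $X_-X^{-1}=MX^{-1}X_-$, which is \eqref{eq:commutator}.

Replacing $\eta$ by $\eta^{-1}$ in the first product, with $s$ held fixed, gives $X^{-1}X_+$. Therefore
\[
 \tr\bigl(X^{-1}X_+X^{-1}X_-\bigr)
 =\frac{2(1-s\eta)(1-s\eta^{-1})+s(\eta-1)^2+s(\eta^{-1}-1)^2}{(1-s)^2}
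 =2+\frac{sD(\eta)^2}{(1-s)^2}.
\]
Finally,
\[
 \frac{sD(\eta)}{1-s}=\frac{(t+1)(\eta-1)}{t\eta-1}=1+\frac{\eta-t}{t\eta-1}>1 .
\]
The left side of \eqref{eq:trace} thus exceeds $D(\eta)/(1-s)$. Since $D(\eta)>D(t)$, the inequality follows from \eqref{eq:new-mu}.
\end{proof}

\begin{theorem}\label{thm:doubling}
If $\pi_K$ has a steep irreducible representation of dimension $d$, then $\pi_{\Wh(K)}$ has a steep irreducible representation of dimension $2d$.
\end{theorem}

\begin{proof}
Let $(\rho,V)$ be the given representation, with peripheral data $(\mu,\lambda)$. Its dual $(\rho^*,V^*)$ is an irreducible KCH representation with peripheral data $(\mu^{-1},\lambda^{-1})$. Choose meridian eigenvectors $f\in V$ and $f^*\in V^*$ for $\mu$ and $\mu^{-1}$. Then
\[
 V\oplus V^*=U\oplus U',
\]
where $U$ has basis $(f,f^*)$ and $U'$ is the fixed space of $m$. Under $\rho\oplus\rho^*$, the meridian acts as $M\oplus I$ and the longitude acts as $Y\oplus Y'$ for some $Y'\in\GL(U')$.

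With $X$ as in Lemma~\ref{lem:block}, send
\[
 x\longmapsto X\oplus I,\qquad y\longmapsto Y\oplus Y'.
\]
By \eqref{eq:longitudes} and \eqref{eq:commutator}, the word $\ell_y$ is sent to $M\oplus I$, which commutes with $Y\oplus Y'$. So we have a representation of $G$, and it agrees with $\rho\oplus\rho^*$ on \eqref{eq:gluing}. The two combine to a representation $\tilde\rho$ of $\pi_{\Wh(K)}$ on $V\oplus V^*$.

The meridian $x$ acts as $X\oplus I$, so $\tilde\rho$ is a KCH representation. Its $\tilde\mu$-eigenline is spanned by a real combination of $f$ and $f^*$. The longitude $\ell_x$ acts on $U$ by the real matrix $X^{-1}X_+X^{-1}X_-$, which has determinant $1$. Its eigenvalue $\tilde\lambda$ on that line is therefore real, and its trace is $\tilde\lambda+\tilde\lambda^{-1}$. Now \eqref{eq:trace} reads $D(\tilde\lambda)>D(-\tilde\mu)>0$, so $\tilde\rho$ is steep.

The irreducible $\pi_K$-modules $V$ and $V^*$ are not isomorphic, because $\mu\ne\mu^{-1}$. Hence they are the only proper nonzero $\pi_K$-invariant subspaces of $V\oplus V^*$. Neither is preserved by $\tilde\rho(x)$, since both off-diagonal entries of $X$ are nonzero. Thus $\tilde\rho$ is irreducible.
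\end{proof}

\begin{corollary}\label{cor:iterate}
If $\pi_K$ has a steep irreducible representation of dimension $b(K)$, then
\[
 \ar(\Wh^N(K))=\mr(\Wh^N(K))=b(\Wh^N(K))=2^Nb(K)\qquad\text{for all }N\ge0 .
\]
\end{corollary}

\begin{proof}
Applying Theorem~\ref{thm:doubling} $N$ times gives $\ar(\Wh^N(K))\ge2^Nb(K)$. Applying \eqref{eq:bridge} $N$ times gives $b(\Wh^N(K))\le2^Nb(K)$. Now use \eqref{eq:chain}.
\end{proof}

\section{Two-bridge knots admit steep representations}\label{sec:two-bridge}

\begin{theorem}\label{thm:seed}
The group of a nontrivial two-bridge knot has a steep representation on $\R^2$ that is irreducible over both $\R$ and $\C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $b(K)=2$, Theorem~\ref{thm:seed} supplies the hypothesis of Corollary~\ref{cor:iterate} over either field.
\end{proof}

It remains to prove Theorem~\ref{thm:seed}.

\subsection{Deforming the dihedral representations}

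Let $K$ have Schubert normal form $(p,q)$, with $p\ge3$ and $q$ odd and coprime. The signs $\varepsilon_j=(-1)^{\lfloor jq/p\rfloor}$, for $1\le j\le p-1$, satisfy $\varepsilon_{p-j}=\varepsilon_j$. We use the standard presentation \cite{Riley72,Riley84}
\[
 \pi_K=\langle u,v\mid gu=vg\rangle,\qquad
 g=u^{\varepsilon_1}v^{\varepsilon_2}\cdots u^{\varepsilon_{p-2}}v^{\varepsilon_{p-1}},
\]
whose meridian and preferred longitude are
\[
 m=u,\qquad \ell=\bar g\,g\,u^{-2E},\qquad E=\sum_{j=1}^{p-1}\varepsilon_j .
\]
Here $\bar g$ is $g$ with $u$ and $v$ exchanged. By the symmetry of the signs, it is also $g$ written backwards.

\begin{lemma}\label{lem:deform}
Let $1\le k\le p-1$. For all sufficiently small real $h$, there is a KCH representation $\pi_K\to\GL_2(\R)$, irreducible over $\C$, whose peripheral data satisfy $\mu=-e^h$, $\lambda>0$, and
\[
 \log\lambda=\sigma_kh+o(h)\quad\text{as }h\to0,\qquad\text{where}\quad
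 \sigma_k=\sum_{j=1}^{p-1}\varepsilon_j\Bigl(\cos\frac{2\pi jk}{p}-1\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\xi_\theta$ for the column vector $(\cos\theta,\sin\theta)^T$, and put
\[
 A_\theta=I+(\mu-1)\,\xi_\theta\xi_\theta^T,\qquad \mu=-e^h .
\]
This symmetric matrix multiplies $\xi_\theta$ by $\mu$ and fixes its orthogonal complement. Substitute $A_0$ for $u$ and $A_\theta$ for $v$, and let $W=W(h,\theta)$ be the resulting value of $g$. Let $J$ be the orthogonal reflection exchanging $\xi_0$ and $\xi_\theta$. The two descriptions of $\bar g$ show that its value is $JWJ=W^T$.

Suppose that
\begin{equation}\label{eq:parallel}
 W\xi_0=\kappa\,\xi_\theta\quad\text{for some }\kappa\in\R .
\end{equation}
Then $W^T\xi_\theta=JWJ\xi_\theta=\kappa\,\xi_0$, so
\[
 W\xi_0\xi_0^T=\kappa\,\xi_\theta\xi_0^T=\xi_\theta\xi_\theta^TW .
\]
Hence $WA_0=A_\theta W$, and the substitution defines a KCH representation. Moreover $W^TW\xi_0=\kappa^2\xi_0$, so
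\begin{equation}\label{eq:lambda}
 \lambda=\kappa^2\mu^{-2E}=|W\xi_0|^2\,e^{-2Eh}>0 .
\end{equation}

To solve \eqref{eq:parallel}, we apply the letters of $W$ to $\xi_0$ one at a time. By the symmetry of the signs, the $j$th letter from the right is $S_j=A_\theta^{\varepsilon_j}$ for odd $j$ and $S_j=A_0^{\varepsilon_j}$ for even $j$. Put $z_0=\xi_0$ and $z_j=S_jz_{j-1}$, so that $z_{p-1}=W\xi_0$. Let $\alpha_j$ be the angle between $z_{j-1}$ and the eigenline on which $S_j$ acts by $\mu^{\varepsilon_j}$. At $h=0$, the matrix $A_\theta$ is the reflection $\xi_\alpha\mapsto-\xi_{2\theta-\alpha}$. Therefore
\begin{equation}\label{eq:angles}
 z_{2i-1}=-\xi_{2i\theta},\qquad z_{2i}=\xi_{-2i\theta},\qquad
 \cos^2\alpha_j=\cos^2j\theta\qquad(h=0).
\end{equation}
In particular, the smooth function $F(h,\theta)=\det(W\xi_0,\xi_\theta)$ satisfies $F(0,\theta)=\sin p\theta$, which has a simple zero at $\theta=\pi k/p$. The implicit function theorem gives a smooth solution $\theta(h)$ of $F=0$, that is, of \eqref{eq:parallel}, with $\theta(0)=\pi k/p$. Since $p$ is odd, $\theta(h)\notin\frac\pi2\mathbb Z$ for small $h$. Thus $A_0$ and $A_{\theta(h)}$ have no common eigenline, and the representation is irreducible over $\C$.

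Each letter changes the squared length by the factor
\[
 \frac{|z_j|^2}{|z_{j-1}|^2}=1+\bigl(e^{2\varepsilon_jh}-1\bigr)\cos^2\alpha_j .
\]
Along the solution $\theta(h)$, we have $\cos^2\alpha_j\to\cos^2(\pi jk/p)$ as $h\to0$, by \eqref{eq:angles} and continuity. Taking logarithms in \eqref{eq:lambda} gives
\[
 \log\lambda=2h\sum_{j=1}^{p-1}\varepsilon_j\Bigl(\cos^2\frac{\pi jk}{p}-1\Bigr)+o(h)=\sigma_kh+o(h).\qedhere
\]
\end{proof}

\subsection{Choosing a steep deformation}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
The formula for $\sigma_k$ also makes sense at $k=0$, where it gives $\sigma_0=0$. Multiply it by $\cos(2\pi k/p)$ and sum over $k$ modulo $p$. By orthogonality of the characters of $\mathbb Z/p$, only the terms $j=1$ and $j=p-1$ survive:
\[
 \sum_{k=1}^{p-1}\sigma_k\cos\frac{2\pi k}{p}=\frac p2\,(\varepsilon_1+\varepsilon_{p-1})=\pm p .
\]
The sum has $p-1$ terms, so $|\sigma_k|>1$ for some $k$. For this $k$ and small $h\ne0$, the representation of Lemma~\ref{lem:deform} has $\mu<0<\lambda$ and
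\[
 |\log\lambda|>|h|=|\log(-\mu)|>0 .
\]
It is therefore steep.
\end{proof}

\begin{example}
For the trefoil, with $(p,q)=(3,1)$, we find $\sigma_1=\sigma_2=-3$. This agrees with the exact relation $\lambda=-\mu^{-3}$. For the figure-eight knot, with $(p,q)=(5,3)$, the signs are $+,-,-,+$, and $\sigma_1=-\sigma_2=\sqrt5$.
\end{example}

\end{document}
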